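\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The threshold for Legendrian squeezing\\ in pre-quantized polydisks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Legendrian pre-quantization lift of a Lagrangian in $\C^n$ can sometimes be squeezed further than the Lagrangian itself, answering a question of Kilgore. For long integral product tori $T(A,B)\subset\C^2$ we find the exact amount. By a theorem of Hind--Opshtein, such a torus can be rolled up into a short polydisk precisely when the smaller factor has area greater than $2A$. For its lift the threshold is $2A-1$. The squeezing is explicit. The obstruction comes from counting holomorphic disks modulo a prime factor of $2A-1$, and it also gives a contact non-squeezing theorem for pre-quantized polydisks.
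\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Gromov's non-squeezing theorem \cite{Gr} has a contact counterpart, found by Eliashberg--Kim--Polterovich \cite{EKP}, in the pre-quantization $\widehat{\C^n}=(S^1\times\C^n,\ker(dt+\lambda))$. The length of $S^1=\R/\Z$ sets a scale. For $n\ge2$, pre-quantized balls of capacity below $1$ can be shrunk at will, while those of capacity at least $1$ cannot be moved into any smaller one \cite{EKP,Chiu,Fr}. This article is about the effect of that scale on Legendrians.

A closed Lagrangian $L\subset\C^n$ on which $\lambda$ has integer periods lifts to a Legendrian $\Lambda\subset\widehat{\C^n}$. A Hamiltonian isotopy taking $L$ into a domain $U$ gives a Legendrian isotopy taking $\Lambda$ into $\widehat U=S^1\times U$. Kilgore \cite{Ki} asked about the converse: when $L$ cannot be moved into $U$, can $\Lambda$ still be moved into $\widehat U$? Extending three dimensional results of Dimitroglou Rizell--Sullivan \cite{DRS}, he proved that it cannot for several families of Lagrangians, with $U$ a cylinder.

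We show that it sometimes can, even for convex $U$, and we measure the gain. Let $D(a)\subset\C$ be the open disk of area $a$, and put
\[ P(a,b)=D(a)\times D(b),\qquad T(A,B)=\partial D(A)\times\partial D(B). \]
Hind and Opshtein \cite{HO} proved that, for $B\ge2A$ and $a\le b\le B$, the torus $T(A,B)$ admits a Hamiltonian isotopy into $P(a,b)$ if and only if $a>2A$. (See \cite{HK26} for other toric targets.) Throughout, $A$ and $B$ are positive integers and $\Lambda(A,B)$ is a lift of $T(A,B)$. Our main theorem says that passing to the lift gains exactly one unit of area.

\begin{theorem}\label{thm:main}
Suppose $2A+1<b\le B-3A-1$. Then $\Lambda(A,B)$ admits a Legendrian isotopy into $\widehat P(a,b)$ if and only if $a>2A-1$.
\end{theorem}

This is the combination of a squeezing and a non-squeezing statement.

\begin{theorem}\label{thm:squeeze}
If $a>2A-1$ and $b>2A+1$, then for every $B\ge A$ the Legendrian $\Lambda(A,B)$ admits a Legendrian isotopy into $\widehat P(a,b)$.
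\end{theorem}

\begin{theorem}\label{thm:nonsqueeze}
If $B\ge5A$, then $\Lambda(A,B)$ admits no Legendrian isotopy into $\widehat P(2A-1,B-3A-1)$.
\end{theorem}

For example, the lifts of all the tori $T(1,B)$ fit in $\widehat P(1+\epsilon,3+\epsilon)$, although for any fixed $b$ only finitely many of these tori fit in $P(2,b)$. Theorem 1.1 of \cite{Ki} includes the statement that $\Lambda(1,B)$, $B>1$, admits no Legendrian isotopy into $S^1\times D(1)\times\C$. This contains the case $A=1$ of Theorem \ref{thm:nonsqueeze}, and we quote it for that case only. For $A\ge2$ the torus already lies in $D(2A-1)\times\C$, so the obstruction must see both factors. It has an immediate consequence for domains.

\begin{corollary}\label{cor:domains}
If $A\ge 2$ and $B\ge5A$, no compactly supported contact isotopy of $\widehat{\C^2}$ takes the closure of $\widehat P(A,B)$ into $\widehat P(2A-1,B-3A-1)$.
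\end{corollary}

This is a contact analog of the factor $2$ in the polydisk non-squeezing theorem of Hind--Kerman \cite{HK14}. The contact capacities of Sandon \cite{Sa} and Zhang \cite{Zh} do not detect it, since on a pre-quantized polydisk they depend only on the smaller factor.

Theorem \ref{thm:squeeze} rests on a compression lemma, by which a lobe of area less than $1$ protruding from a disk of integer area costs nothing. Rolling up a torus requires two disjoint disks of area $A$ where its strands cross, and we let each protrude by $\frac12$. If $U$ is not required to be convex, the same lemma answers Kilgore's question in every dimension.

\begin{proposition}\label{prop:alldim}
Let $M\ge n+1$ be an integer, let $0<\epsilon<\frac14$, and put $U=\{|\pi|z_1|^2-M|<\epsilon\}\subset\C^n$. The torus $(\partial D(1))^n$ admits no Hamiltonian isotopy into $U$, but its lift admits a Legendrian isotopy into $\widehat U$.
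\end{proposition}

To prove Theorem \ref{thm:nonsqueeze} we turn a squeezed Legendrian into a Lagrangian torus in $\C^3$ with a symmetry of order $2A-1$. Some of its Maslov $2$ disks are counted by a Laurent polynomial $W=n_0x+n_1x^{-1}+n_2x^{-3}+\cdots$. We reduce modulo a prime factor of $2A-1$. One family of boundary value problems shows that $n_0$ and $n_1$ are non-zero. A second shows that $xW'$ is invertible, hence a monomial, which is absurd.

Several ingredients are adapted from earlier work. Our rolled-up torus is a variant of the one in \cite{HO}, and is related to the constructions of \cite{Gu,HK14}. The flux correction in Lemma \ref{lem:tube} uses the setting of Chekanov's suspension \cite{Ch}. Squeezing by a $t$-dependent rotation goes back to \cite{EKP}, and the use of cyclic symmetry in contact non-squeezing to \cite{Chiu,Fr}. Sweeping out a Lagrangian from a Legendrian is Mohnke's idea \cite{Mo}. Disks with moving boundary conditions come from \cite{Gr,AS,Se}, and reading their bubbling as an identity between families of loops follows Fukaya \cite{Fu}.

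\begin{remark}
We do not determine the threshold for $b\le2A+1$ or for $B-3A-1<b\le B$, and we make no sharpness claim for $n>2$.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes conventions and gives a criterion for recognizing product tori. Section \ref{sec:compress} contains the compression lemma and, as a warm-up, Proposition \ref{prop:alldim}. Theorem \ref{thm:squeeze} is proved in Section \ref{sec:squeeze}. The remaining sections are independent of that construction. We build the invariant torus in Section \ref{sec:torus}, set up the boundary value problems in Section \ref{sec:moving}, and count their solutions in Section \ref{sec:counts}. Theorem \ref{thm:nonsqueeze} is proved in Section \ref{sec:nonsqueeze}.

\section{Geometric preliminaries}\label{sec:prelim}
\subsection{Conventions}
Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. A complex coordinate has polar form $z_j=\sqrt{\mu_j/\pi}\,e(\theta_j)$, and we take $\lambda=\sum\mu_j\,d\theta_j$, $\omega=d\lambda$ and $\alpha=dt+\lambda$. The \emph{period} of a loop is the integral of $\lambda$ over it. An isotopy \emph{into} a set is one which ends in that set.

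A Lagrangian isotopy of a closed manifold with constant periods is Hamiltonian. If the periods are integers, it lifts to a Legendrian isotopy. Any Legendrian isotopy of a closed manifold extends to a compactly supported contact isotopy.

\subsection{Tubes}
A \emph{tube} of area $A$ is an embedding $j:\overline{D(A)}\times S^1\to\C^2$ such that $j^*\omega$ is the area form of the first factor. Its boundary is a Lagrangian torus whose meridian has period $A$ and Maslov index $2$. All Maslov indices on a torus are even, so there is a unique class of Maslov index $0$ winding once around $S^1$. Denote its period by $d(j)$.

\begin{lemma}\label{lem:tube}
Let $\Pi$ be the image of a linear Lagrangian plane under a symplectomorphism of $\C^2$. Suppose a tube $j$ of area $A$ is disjoint from $\Pi$, its core has linking number $\pm1$ with $\Pi$, and $d=d(j)\neq0$. Then its boundary is Hamiltonian isotopic to $T(A,A+|d|)$.
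\end{lemma}
\begin{proof}
On a compact set, any symplectomorphism of $\C^2$ agrees with a Hamiltonian one. So we may take $\Pi=\{z_2=\bar z_1\}$. Reversing $S^1$ if necessary, we assume $z_2-\bar z_1$ has winding number $1$ along the core. With $\pi R^2=A+|d|$, the tubes $(z,Re(s))$ and $(Re(-s),z)$ also have winding number $1$, and their invariants are $|d|$ and $-|d|$. Both boundaries are Hamiltonian isotopic to $T(A,A+|d|)$. Let $j'$ be the one with $d(j')=d(j)$.

It suffices to join the boundaries of $j$ and $j'$ by a Lagrangian isotopy in $\C^2\setminus\Pi$ which matches the meridians and keeps their period positive. Indeed, rescaling makes that period equal to $A$ throughout. Moreover $\C^2\setminus\Pi\cong T^*(\R^2\setminus0)$, and fiber translation by a multiple of the angular form changes each period by that multiple of the linking number. So we can also make the period of the Maslov $0$ class constant. Neither correction moves the two ends.

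To find such an isotopy, extend $j$ and $j'$ near their cores to symplectic embeddings of a neighborhood of $\{z=0,p=0\}$ in $\C\times T^*S^1$, with coordinates $(z,s,p)$. Shrink both boundaries to the images of $\{\mu=A',p=0\}$, with $A'$ small. The cores are homotopic in the $4$-manifold $\C^2\setminus\Pi$, hence isotopic. By the parametric isotropic neighborhood theorem, the two germs are isotopic once their symplectic normal framings are matched. We match them by precomposing with $(z,s,p)\mapsto(e(-ks)z,s,p+k\mu)$ for some $k\in\Z$. This replaces $\{\mu=A',p=0\}$ by the Lagrangian isotopic torus $\{\mu=A',p=kA'\}$.
\end{proof}

\section{Compression onto an integral circle}\label{sec:compress}
Let $M$ be a positive integer. We call $t+M\theta_1\in\R/\Z$ the \emph{phase}. Along a Legendrian curve in $\widehat\C$ its differential is $(M-\mu_1)\,d\theta_1$.

\begin{lemma}\label{lem:compress}
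Let $V\subset\C^{n-1}$ be an open polydisk centered at $0$, and let $K\subset S^1\times\C\times V$ be compact. Suppose there is $f\in C^\infty_c(V)$ such that $t+M\theta_1\neq f\pmod1$ at every point of the closure of $K\cap\{\mu_1>M\}$. Then for any $\epsilon>0$ some contact isotopy, fixed on $\{\mu_1\le M\}$, takes $K$ into $S^1\times D(M+\epsilon)\times V$.

If $K$ avoids $\{z_1=0\}$, the same holds with the two sides of $\{\mu_1=M\}$ exchanged, the target being $\{\mu_1>M-\epsilon\}$.
\end{lemma}
\begin{proof}
Put $p=\mu_1-M$ and $\phi=t+M\theta_1-f-\frac12$. Then $\phi$ takes values in a compact subset of $(-\frac12,\frac12)$ on the closure in question, and
\[ \alpha=d\phi+p\,d\theta_1+(\lambda_V+df). \]
Let $Z$ be the Liouville field of $\lambda_V+df$. It is radial near $\partial V$, so its backward flow preserves a compact polydisk in $V$ containing the projection of $K$. A function $H(\phi,p)$ has contact vector field
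\[ (H-pH_p)\,\partial_\phi+H_p\,\partial_{\theta_1}+H_\phi\,(p\,\partial_p+Z). \]
Fix a smooth $\kappa_1\ge0$ which vanishes for $p\le0$ and equals $p$ for $p\ge1$. Let $\kappa(p)=\eta\kappa_1(p/\eta)$ and $H=-\phi\kappa(p)$. Then
\[ \dot p=-p\kappa(p),\qquad \dot\phi=-\phi(\kappa-p\kappa')=O(\eta), \]
and the $V$ coordinate moves backward along $Z$. Run this flow for time $1/\epsilon$, with $\eta<\epsilon$ so small that the trajectories of $K\cap\{p>0\}$ stay in a compact subset of $\{|\phi|<\frac12\}$. Since $\dot p=-p^2$ while $p\ge\eta$, they end in $\{p<\epsilon\}$. Finally cut $H$ off away from these trajectories. For the other side use $\kappa(-p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alldim}]
The circle $\partial D(1)$ is Hamiltonian isotopic to the ellipse in the coordinates $(\theta_1,\mu_1)$ with center $(0,M)$ and semi-axes $\frac14$ and $\frac4\pi$. On each side of $\{\mu_1=M\}$ the phase of its lift varies by $\frac12$. Two applications of Lemma \ref{lem:compress} move this lift into $\{|\mu_1-M|<\epsilon\}$. If $\Lambda_s$ is the resulting isotopy and $\Lambda'$ lifts $(\partial D(1))^{n-1}$, then
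\[ \{(t+t',z,z'):(t,z)\in\Lambda_s,\ (t',z')\in\Lambda'\} \]
is the required Legendrian isotopy.

Now suppose a Hamiltonian image $L$ of the torus lies in $U$. Subtract $M-2\epsilon$ from $\mu_1$ to obtain a Lagrangian $L'\subset\{0<\mu_1<3\epsilon\}$. A class on $L'$ with Maslov index $2m$, along which $z_1$ winds $w$ times, has period $m-(M-2\epsilon)w$.

We apply Gromov's argument with the area and index bounds of \cite{Si,Po}. Consider $c\ge0$ and holomorphic maps $u$ from the closed unit disk $\D$ to $\C^n$ such that $u(z)+(c\bar z,0,\dots,0)$ traces a loop on $L'$ for $|z|=1$. That loop has period greater than $-3\epsilon$, because $(zu_1+c,u_2,\dots,u_n)$ has non-negative area. In the trivial class the solutions are the constants when $c=0$, and there are none for large $c$. So bubbling occurs. After a small generic inhomogeneous perturbation the main component has index at least $-1$. Hence the bubbles, which are holomorphic, have total area in $(0,1)$ and total Maslov index $2m\le n+1$. Their total winding $w$ is non-negative, so positivity of area forces $w=0$. Their area is then an integer, a contradiction.
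\end{proof}

\section{Legendrian squeezing}\label{sec:squeeze}
In this section we prove Theorem \ref{thm:squeeze}. If $B\le A+1$ the torus already lies in $P(a,b)$, so assume $N:=B-A\ge2$. Fix
\[ M=2A-1,\qquad 0<\epsilon<\tfrac14\min(1,b-2A-1),\qquad h=\tfrac A2+\epsilon. \]

\subsection{Moving a disk aside}
A Hamiltonian $H_r$ on $\C$, $r\in[0,1]$, generates an isotopy $\psi_r$ by $\iota_X\omega=dH_r$. Regarding $\psi$ as a map on $\C\times[0,1]$, we have
\begin{equation}\label{eq:F}
\psi^*\lambda+H_r(\psi_rz)\,dr=\lambda+dF,\qquad F(z,0)=0,
\end{equation}
for a function $F(z,r)$. Put $C_r=\psi_r(\partial D(A))$.

\begin{lemma}\label{lem:aside}
There is a compactly supported $H$ with $0\le H\le h$ and the following properties.
\begin{enumerate}
\item[(i)] $\psi_1(\overline{D(A)})\subset\{\im z>0\}$.
\item[(ii)] There is a continuous choice of point $z_r\in C_r\setminus0$ such that, on a lift of $C_r$, the phase at any point with $\mu>M$ is within $\frac14+\frac\epsilon8$ of the phase over $z_r$.
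\end{enumerate}
\end{lemma}
\begin{proof}
Approximate the upper half of $D(2A)$ by a smooth convex domain of area $A$ with $0$ in its interior. We write $o(1)$ for errors which vanish as the approximation improves. Its boundary is a graph $\mu=R(\theta)$ with $R\le2A+o(1)$. The function $R$ tends to $2A$ on $(0,\frac12)$ and to $0$ on $(\frac12,1)$, locally uniformly.

First move through the graphs of $R_u=(1-u)A+uR$. Along the moving curve the Hamiltonian is a primitive of $(R-A)\,d\theta$, so it has oscillation $\frac A2+o(1)$. Suppose $R_u(\theta)>M$. Then $R(\theta)>M$, so $|\theta-\frac14|\le\frac14+o(1)$. Also $M-o(1)\le(1+u)A\le M+1$. Therefore
\[ \Big|\int_{1/4}^\theta(R_u-M)\,d\theta\Big|=|(1+u)A-M|\cdot|\theta-\tfrac14|+o(1)\le\tfrac14+o(1). \]
This is (ii), with $z_r$ the highest point of the curve on the imaginary axis.

Next translate the domain upward by $o(1)$ into the open upper half plane. This can be done in time $o(1)$ with oscillation $o(1)$. These convex curves all converge to the boundary of the half disk, so the estimate persists. After smoothing the time parameter, the Hamiltonian along $C_r$ can be normalized to lie in $(0,h)$. Extend it to $\C$ with compact support and values in $[0,h]$.
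\end{proof}

\subsection{The rolled-up torus}
For small $\sigma>0$ choose an even $1$-periodic function $r(s)\in[0,1]$, non-increasing on $[0,\frac12]$, with
\[ r=1\text{ for }|s|\le3\sigma,\qquad r=0\text{ for }|s-\tfrac12|\le\sigma,\qquad h|r'|<A+3\epsilon. \]
Choose an $N$-periodic function $\varrho(s)$ which is strictly increasing on $[\sigma,N-\sigma]$, and such that $\varrho-(A+1)$ is odd and smaller than $\epsilon/4N$ in absolute value. Define $j:\overline{D(A)}\times\R/N\Z\to\C^2$ in the coordinates $(z_1,\theta_2,\mu_2)$ by
\[ j(z,s)=\begin{cases}
\big(\psi_r(z),\ s,\ \varrho+r'\,[H_r(\psi_r(z))-h]\big), & s\in[\frac12,N-\frac12],\\[3pt]
\big(-\psi_r(-z),\ s,\ \varrho+r'\,H_r(\psi_r(-z))\big), & s\in[-\frac12,\frac12],
\end{cases} \]
where $r=r(s)$. We call these two parts the \emph{spiral} and the \emph{return}. Both formulas equal $(z,s,\varrho)$ near the junctions. We have $0<\mu_2<b$ everywhere.

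\begin{lemma}\label{lem:embedded}
The map $j$ is a tube with $d(j)=N$. Apart from the junctions, the projections of the spiral and the return to the $z_2$ plane meet only where $|\theta_2|\le\sigma$.
\end{lemma}
\begin{proof}
By \eqref{eq:F}, on the spiral and the return respectively,
\begin{equation}\label{eq:pullback}
j^*\lambda=\lambda+d\big(F(z,r)-hr\big)+\varrho\,ds,\qquad j^*\lambda=\lambda+d\big(F(-z,r)\big)+\varrho\,ds.
\end{equation}
So $j^*\omega=\omega$. Two points of the spiral with the same $z_1$ and $\theta_2$ have the same $z$, and are then separated by $\varrho$.

For $\theta_2\in[-\frac12,-\sigma]$ we have $r'\ge0$, and the return has the largest value of $\varrho$. So it has larger $\mu_2$ than the spiral. For $\theta_2\in[\sigma,\frac12]$ it likewise has smaller $\mu_2$. For $|\theta_2|\le\sigma$ the two parts have $z_1$ in opposite half planes. Thus $j$ is an embedding.

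For fixed $z\in\partial D(A)$, the loop $j(z,\cdot)$ has period $\int\varrho=N(A+1)$. Scaling $r$ down to $0$ is a homotopy of Lagrangian immersions, which shows that this loop has Maslov index $2N$. Hence $d(j)=N(A+1)-NA=N$.
\end{proof}

\begin{lemma}\label{lem:product}
The boundary $L$ of this tube is Hamiltonian isotopic to $T(A,B)$.
\end{lemma}
\begin{proof}
We produce a plane as in Lemma \ref{lem:tube}. Let $\Pi$ be the union of
\[ \big\{\big(\psi_r(z),\ s,\ A+1+r'[H_r(\psi_r(z))-h]\big):z\in\psi_1^{-1}(\R),\ s\in[2\sigma,1-2\sigma]\big\} \]
and $\R\times\{\theta_2=\pm2\sigma,\ \mu_2\ge A+1\}$, with the two corners in the $z_2$ plane rounded off.

For $u\in[0,1]$ replace the subscript $r$ by $1-u(1-r)$, and the bracket by $uH-h$. This is a compactly supported Lagrangian isotopy of planes, hence a Hamiltonian isotopy. It joins $\Pi$ to $\R\times\ell$, where $\ell\subset\C$ is a properly embedded line with infinite area on both sides. An area-preserving diffeomorphism straightens $\ell$, so $\Pi$ is a symplectic image of a linear plane.

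Where $|\theta_2|\le3\sigma$, the coordinate $z_1$ is real on $\Pi$ and non-real on the tube. Elsewhere $z_1$ separates $\Pi$ from the spiral, since $\psi_1^{-1}(\R)$ misses $\overline{D(A)}$, and $\mu_2$ separates it from the return, as in Lemma \ref{lem:embedded}. So $\Pi$ misses the tube.

Replacing $\R$ by the closed lower half plane gives a properly embedded half space bounded by $\Pi$. The core meets it once, transversally, on the return at $s=-2\sigma$. So the linking number is $\pm1$.
\end{proof}

\subsection{Phases}
\begin{proof}[Proof of Theorem \ref{thm:squeeze}]
By Lemma \ref{lem:product} it suffices to check that a lift of $L$ satisfies the hypothesis of Lemma \ref{lem:compress}, with $V=D(b)$. For $z\in\partial D(A)$ put
\[ \Phi(z,r)=-A\theta(z)-F(z,r)+M\theta(\psi_rz). \]
This is the phase on a lift of $C_r$. By Lemma \ref{lem:aside} there is a continuous real function $\Phi_*(r)$ within $\frac14+\frac\epsilon8$ of it, modulo $1$, wherever $\mu(\psi_rz)>M$. By \eqref{eq:pullback}, a lift of $L$ has phase
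\[ \Phi(z,r)+hr-\int_0^s\varrho\qquad\text{and}\qquad\Phi(-z,r)+\frac{M-A}2-\int_0^s\varrho \]
on the spiral and the return respectively.

Let $K_+$ and $K_-$ be the closures of the subsets of these two parts where $\mu_1>M$. Both lie in $\{|\theta_2|\le\frac12-\sigma\}$, where we regard $\theta_2$ as real valued. Since $A+1$ is an integer, $\int_0^s\varrho$ is within $\frac\epsilon4$ of $(A+1)\theta_2$ modulo $1$ on every turn. So on $K_\pm$ the phase is within $\frac14+\frac{3\epsilon}8$ of $f_\pm$, where
\[ f_+=\Phi_*(r)+hr-(A+1)\theta_2,\qquad f_-=\Phi_*(r)+\tfrac{A-1}2-(A+1)\theta_2. \]
In particular it never equals $f_\pm\mp(\frac14+\frac\epsilon2)$.

Where the projections of $K_+$ and $K_-$ to $D(b)$ meet, we have $r=1$ and $f_+-f_-=\frac12+\epsilon$. So the two omitted values agree there, and they define a continuous real function on the union of the projections. A smooth compactly supported function on $D(b)$ which approximates it is the required $f$.
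\end{proof}

\section{The invariant torus}\label{sec:torus}
From now on $A\ge2$ and $B\ge5A$, and we set
\[ a=2A-1,\qquad b=B-3A-1,\qquad d=B-A. \]
Thus
\begin{equation}\label{eq:d}
A<a\le b,\qquad d>b+2A,\qquad d>3A.
\end{equation}
We assume, for a contradiction, that a contact isotopy $\varphi_s$ takes $\Lambda=\Lambda(A,B)$ into $\widehat P(a,b)$.

Give $\C^3$ coordinates $(w_0,w_1,w_2)$, with $\mu_j=\pi|w_j|^2$, and put $\nu=(\mu_0+\mu_1)/a$. Let $G\cong\Z/a$ be generated by $g=\mathrm{diag}(e(1/a),e(1/a),1)$.

\begin{proposition}\label{prop:torus}
For all small $\delta>0$ there are a $G$-invariant Lagrangian torus $\T\subset\C^3$ and a basis $\gamma_0,\gamma_1,\gamma_2$ of $\Gamma=H_1(\T/G)$ with the following properties.
\begin{enumerate}
\item[(i)] On $\T$ we have $\mu_0>0$, $\nu>\delta$ and $\mu_2<b\nu$.
\item[(ii)] $\Gamma'=H_1(\T)$ is spanned by $a\gamma_0,\gamma_1,\gamma_2$. The period $\lambda$, the winding number $\iota$ of $w_0$, and half the Maslov index $\mathfrak m$, extended linearly to $\Gamma$, take the following values on the basis:
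\[ \lambda=(1+\delta,A,B),\qquad\iota=(1/a,0,0),\qquad\mathfrak m=(2/a,1,1). \]
\item[(iii)] $\T$ is joined to a product torus by a path of $G$-invariant Lagrangian tori which satisfy (ii) and the first two inequalities of (i), with $\delta>0$ varying.
\item[(iv)] In some ball whose closure misses $\{w_0=0\}$, the tori $\T$ converge smoothly as $\delta\to0$ to a Lagrangian submanifold through its center.
\end{enumerate}
\end{proposition}
\begin{proof}
Work in the symplectization $(\R_{>0}\times\widehat{\C^2},\tau\alpha)$. In the coordinates $(\tau,t,\zeta)$, with $\zeta=\sqrt\tau z$, its primitive is $\tau\,dt+\lambda$. For a positive function $f$ on $S^1$ with $\int f=1$, put
\[ L_f=\{(\tau,t+\sigma,z):\sigma\in S^1,\ \tau=f(\sigma),\ (t,z)\in\Lambda\}. \]
This torus is embedded because $T(A,B)$ is, and $\tau\alpha$ restricts to $f\,d\sigma$. So the tori $L_f$ are Lagrangian and isotopic with constant periods. The torus $L_1$ is $\{1\}\times S^1\times T(A,B)$, and its three circles give our basis.

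Choose $\eta$ such that $\varphi_1$ takes the translates of $\Lambda$ by $|\sigma|\le\eta$ into $\widehat P(a,b)$. Let $f_0\ge0$ have integral $1$ and support in $(-\eta,\eta)$, and take $f=(1-\epsilon)f_0+\epsilon$. Let $L'$ be the image of $L_f$ under the symplectization of $\varphi_1$, which preserves $\tau\alpha$. Where $|\sigma|\le\eta$, it satisfies $\pi|\zeta_1|^2<a\tau$ and $\pi|\zeta_2|^2<b\tau$. Elsewhere $f=\epsilon$, so $\pi|\zeta|^2<C\epsilon$ with $C$ independent of $\epsilon$. With $\delta=C\epsilon$, all of $L'$ therefore satisfies
\[ \pi|\zeta_1|^2<a(\tau+\delta),\qquad\pi|\zeta_2|^2<b(\tau+\delta). \]

The region defined by the first inequality embeds in $\{w_0\ne0\}/G$ by
\[ w_0=e(t/a)\sqrt{a(\tau+\delta)/\pi-|\zeta_1|^2},\qquad w_1=e(t/a)\zeta_1,\qquad w_2=\zeta_2. \]
Under this map $\nu=\tau+\delta$, and the standard primitive pulls back to $\tau\alpha+\delta\,dt$. Let $\T\subset\C^3$ be the preimage of $L'$. This gives (i).

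For (iii), keep $L'$ fixed and increase $\delta$ until the domain of the embedding contains the whole isotopy from $L'$ to $L_1$. Then follow that isotopy. The image of $L_1$ is a product torus, on which (ii) is evident. So (ii) holds along the path.

Finally let $\epsilon\to0$. The parametrizations of $\T$ converge uniformly, and points with $f_0=0$ tend to the origin. On $\{f_0>0\}$ they converge smoothly to an embedding with $w_0\ne0$. This gives (iv).
\end{proof}

We fix $\delta<1/(2b+1)$, small enough for Lemma \ref{lem:weightone} below. Identify $\T/G$ with $\Gamma_\R/\Gamma$. Then $\T=\Gamma_\R/\Gamma'$, and $g$ acts as translation by $\gamma_0$.

Put $y=a\gamma_0-2\gamma_1$. For an integer $k\ge0$, a \emph{class of weight $k$} is an element $\beta\in k\gamma_0+\Gamma'$, with $k$ regarded as part of the data. We write it uniquely as
\[ \beta=k\gamma_0+m\gamma_1+iy+l(\gamma_2-\gamma_1)=:(k,m,i,l). \]
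Then $\iota(\beta)=k/a+i$ and $\mathfrak m(\beta)=2k/a+m$. Since $a=2A-1$, we have $\lambda(y)=-(1-a\delta)<0$. The \emph{energy} of $\beta$ is the integer
\begin{equation}\label{eq:E}
E(\beta)=k+Am+dl=\lambda(\beta)-k\delta+(1-a\delta)i.
\end{equation}
All these quantities are additive. Disks with boundary on $\T$ are given weight $0$.

\section{Moving boundary conditions}\label{sec:moving}
\subsection{Three models}
A \emph{boundary condition of weight $k$} is a path of affine unitary maps $\phi_\theta$ of $\C^3$, $\theta\in\R$, with $\phi_{\theta+1}g^k=\phi_\theta$. A \emph{solution} is a holomorphic map $u:\D\to\C^3$ with
\[ u(e(\theta))=\phi_\theta(x(\theta)),\qquad x(\theta)\in\T. \]
A lift of $x$ to $\Gamma_\R$ satisfies $x(\theta+1)=x(\theta)+\beta$, where $\beta$ has weight $k$. We call $\beta$ the class of $u$. We use three models for $\phi_\theta(w)$:
\begin{align*}
(\mathrm A_\chi)&\quad\big(e(-\chi(\theta)/a)w_0,\ e(-\chi(\theta)/a)w_1,\ w_2\big),&&\text{of weight }k,\\
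(\mathrm B_c)&\quad\big(e(-b\theta/a)w_0,\ e(-b\theta/a)w_1,\ w_2-c\,e(-\theta)\big),&&\text{of weight }b,\\
(\mathrm C_c)&\quad\big(e(-\theta)w_0,\ e(-\theta)(w_1-c),\ w_2\big),&&\text{of weight }a.
\end{align*}
Here $c\in\C$, $\chi'\ge0$, and $\chi(\theta+1)=\chi(\theta)+k$ with $k\ge1$. For $c=0$ the last two are $(\mathrm A_{k\theta})$, with $k=b$ and $k=a$. In each case the boundary Maslov index is $2\mathfrak m(\beta)-4k/a$, so the Fredholm index is $3+2m$.

\begin{lemma}\label{lem:positive}
Every solution has $i\ge0$, $\lambda>0$ and $E\ge0$. Solutions of $(\mathrm A_\chi)$ and non-constant holomorphic disks on $\T$ have $i\ge0$, $\lambda>0$ and $E\ge1$. For $|c|$ at least some $c_0$, the conditions $(\mathrm B_c)$ and $(\mathrm C_c)$ have no solutions.
\end{lemma}
\begin{proof}
The integer $i$ is the number of zeros of $u_0$. In the three cases Stokes' theorem gives
\begin{align}
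\lambda(\beta)&=\area(u)+\int_0^1\chi'\,\nu(x)\,d\theta,\label{eq:areaA}\\
\lambda(\beta)&=\area(u_0,u_1,zu_2+c)+\int_0^1(b\nu-\mu_2)(x)\,d\theta,\notag\\
\lambda(\beta)&=\area(zu_0,zu_1+c,u_2).\notag
\end{align}
By Proposition \ref{prop:torus}(i), the first exceeds $k\delta$ and the others are positive. A non-constant disk also has positive area. The bounds on the integer $E$ follow from \eqref{eq:E}, since $b\delta<1$. The last claim is the maximum principle for $zu_2+c$ and $zu_1+c$.
\end{proof}

Fix a condition $(\mathrm A_{\chi_1})$ of weight $1$ with $\chi_1=0$ near $0$. Take a central disk with the constant boundary condition $\T$. Attach $k$ copies of $(\mathrm A_{\chi_1})$, by their points $z=1$, at its points $e((j-\frac12)/k)$. We call this the \emph{nodal condition} of weight $k$. Boundary connected sum with equal neck lengths \cite{Se} turns it into conditions $(\mathrm A_\chi)$ with
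\begin{equation}\label{eq:sym}
\chi(\theta+1/k)=\chi(\theta)+1.
\end{equation}
By Lemma \ref{lem:positive}, a nodal solution, possibly with bubbles, has $E\ge k$. If equality holds, the central disk is constant and there are no bubbles.

We define two paths of conditions, $P_{\mathrm B}$ of weight $k=b$ and $P_{\mathrm C}$ of weight $k=a$. Each starts at the nodal condition, opens the necks, and interpolates $\chi$ linearly to $k\theta$. It then runs through $(\mathrm B_c)$ or $(\mathrm C_c)$, respectively, for $0\le c\le c_0$.

\subsection{Perturbations}
A \emph{perturbation} is an almost complex structure on $\D\times\C^3$ which is $C^\infty$-close to the standard one, agrees with it outside a fixed compact set, and makes the projection to $\D$ holomorphic. Solutions are then pseudo-holomorphic sections. Near a nodal condition we use perturbations glued from the pieces, with a product structure on the central disk and near the nodes.

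We only ever consider classes with $\lambda(\beta)\le b+1$. The loops $\phi_\theta(\T)$ are Hamiltonian, so the usual theory of sections applies \cite{AS,Se}. In a compact family of conditions, a sequence of solutions has a subsequence converging to a solution, the \emph{main component}, with trees of disks in fibers over $\partial\D$. The inequalities of Lemma \ref{lem:positive} survive the addition of bubbles. Hence that lemma persists under small perturbations of the finitely many compact families we use. Likewise there are no solutions with $E<k$ near the nodal condition.

We orient all moduli spaces using the translation invariant framing of $\T$ \cite[Chapter 8]{FOOO}. These orientations are preserved by $G$ and by rotations of $\D$. Gluing at transversally cut out boundary nodes is as in \cite[\S4]{BC} and \cite{FOOO}. It respects orientations up to a sign depending only on the classes involved, and the values of these signs will play no role.

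\subsection{Eliminating the long direction}
Because $d$ is large, only classes with $l=0$ will appear in our limits. The proof uses Lazzarini's decomposition.

\begin{theorem*}[\cite{La}; see also {\cite[\S3.2]{BC}}]
Let $v$ be a non-constant pseudo-holomorphic disk with boundary on a closed Lagrangian. Then $\D$ can be cut along a graph into finitely many domains $\Omega_j$ such that $v|_{\Omega_j}=v_j\circ\pi_j$, where $\pi_j:\Omega_j\to\operatorname{int}\D$ is proper and holomorphic, and $v_j$ is a simple disk with boundary on the same Lagrangian. Moreover $[v]=\sum\deg(\pi_j)[v_j]$.
\end{theorem*}

Let $J_1$ be a generic $G$-invariant compatible almost complex structure on $\C^3$ which is close to the standard one, and equal to it outside a small neighborhood of $\T$.

\begin{lemma}\label{lem:defect}
If $J$ is sufficiently close to $J_1$, every $J$-holomorphic disk on $\T$ with $E\le b$ has $l\le0$.
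\end{lemma}
\begin{proof}
By compactness and additivity it suffices to treat $J_1$. Let $X=\mathcal O(-a)\times\C$ be the resolution of $\C^3/G$, with exceptional divisor $Y$. A disk $v$ induces a disk in $X$ with boundary on $\T/G$, which we decompose into simple disks $v_j$. The homomorphism
\[ \mathcal E=\lambda+(1-a\delta)\iota=A\mathfrak m+dl \]
on $\Gamma$ equals $E$ on $v$. It is positive on each $v_j$, since $a\iota$ counts the zeros of $w_0^a$. So $\mathcal E(v_j)\le b$. We will show that $\mathfrak m(v_j)\ge-2$. By \eqref{eq:d} this gives $l(v_j)\le0$, which proves the lemma.

Let $\kappa_1,\dots,\kappa_r$ be the multiplicities of the intersection points of $v_j$ with $Y$. The multivalued form $dw_0\wedge dw_1\wedge dw_2$ has order $2/a-1$ along $Y$. So $v_j$ has Maslov index $2\mathfrak m(v_j)+(2-4/a)\sum\kappa_s$ in $X$. Since $v_j$ is simple and $J_1$ is integrable near $Y$, disks with these tangencies are regular for generic $J_1$ \cite[\S6]{CM}. A tangency of multiplicity $\kappa$ has codimension $2\kappa-2$, so
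\[ 0\le2\mathfrak m(v_j)+\sum_s(2-4\kappa_s/a). \]
Terms with $a\mid\kappa_s$ are negative, and the others are less than $2$. It remains to show that there are at most two of the latter.

Pull back $\C^3\to\C^3/G$ along $v_j$, normalize, and take a component. This is a cyclic cover $\Sigma\to\D$, branched exactly at the points with $a\nmid\kappa_s$. The map $v$ lifts $\pi_j$ to a proper holomorphic map $\Omega_j\to\operatorname{int}\Sigma$. The domain $\Omega_j$ is planar, so its intersection form vanishes, and hence so does that of $\Sigma$. Capping off $\Sigma$ therefore gives a sphere with an effective orientation-preserving action of a cyclic group. Such an action has at most two points with non-trivial stabilizer.
\end{proof}

From now on the structure in the fiber over $e(\theta)$ is taken so close to $(\phi_\theta)_*J_1$ that Lemma \ref{lem:defect} applies to all bubbles. Call a family of perturbed conditions \emph{regular} if all its parametrized spaces of solutions are cut out transversally. Sections are embedded, so generic families are regular.

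\begin{lemma}\label{lem:limits}
Consider a regular family of dimension at most $3$ and weight $k\le b$. In any limit of solutions with $l=0$ and $m\le0$, all components have $l=0$. Every non-constant bubble has $m\ge1$, and hence $E\ge A$.
\end{lemma}
\begin{proof}
The total energy is at most $k$, and all components have $E\ge0$. So bubbles have $l\le0$ by Lemma \ref{lem:defect}. The main component has $m\ge-3$ by regularity and $E\le k$. Thus $dl\le3A$, and $l\le0$ by \eqref{eq:d}. At a nodal condition the same argument applies to each weight $1$ piece. The values of $l$ sum to zero, so they all vanish. Finally, a non-constant bubble has $Am=E\ge1$.
\end{proof}

\section{The counts}\label{sec:counts}
\subsection{Disks}
Let $\beta_i=\gamma_1+iy=(0,1,i,0)$, a class of Maslov index $2$ and energy $A$, and let $J$ be close to $J_1$. Suppose $\beta_i$ is a sum of classes of non-constant $J$-holomorphic disks. By Lemma \ref{lem:defect} each has $l=0$, hence $E\ge A$, so there is only one. Thus disks in class $\beta_i$ are simple and do not bubble.

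For generic $J$, those with one boundary marked point form a closed oriented $3$-manifold. Let $n_i$ be the degree of its evaluation map to $\T$. By cobordism it does not depend on $J$. It vanishes for $i<0$, and also for large $i$, since then $\lambda(\beta_i)<0$.

\subsection{Weight one}
Solutions of $(\mathrm A_\chi)$ in class $(1,0,i,0)$ have $E=1$, so they do not bubble, by Lemma \ref{lem:positive}. Generically they form a closed oriented $3$-manifold. Let $t_i$ be the degree of $u\mapsto x(0)\in\T$. It is independent of $\chi$ and of the small perturbation.

\begin{lemma}\label{lem:weightone}
For small $\delta$ we have $t_0=\pm1$, and $t_i=0$ for $i\ne0$.
\end{lemma}
\begin{proof}
Take $\chi(\theta)=\theta$. There are no solutions for $i<0$. There are none for $i\ge2$ either, since then $\lambda<0$.

For $i=0$, follow the path of Proposition \ref{prop:torus}(iii). In a limit all components have $i=0$. A bubble would then have positive integer area, while the main component has $\lambda>\delta$ by \eqref{eq:areaA}. The total is $1+\delta$, so there is no bubbling and $t_0$ is constant along the path. On the product torus each coordinate of $u$ has constant modulus and winding number $0$ on $\partial\D$. The solutions are therefore the constants, which are regular. So $t_0=\pm1$.

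For $i=1$ we have $\lambda=(a+1)\delta$. By \eqref{eq:areaA}, both $\area(u)$ and the integral of $|u_0|^2$ over $\partial\D$ are $O(\delta)$. By subharmonicity, so is the integral of $|u_0|^2$ over $\D$. Let $q_\delta\in\T$ tend to the center of the ball in Proposition \ref{prop:torus}(iv), and suppose $u(1)=q_\delta$. In a fixed small ball about $(1,q_\delta)\in\C\times\C^3$, the function $|w_0|$ is bounded below. So the part of the graph of $u$ in this ball has area $O(\delta)$.

This graph is a holomorphic curve through $(1,q_\delta)$. Its boundary lies on the totally real manifold $\bigcup_\theta\{e(\theta)\}\times\phi_\theta(\T)$, which converges smoothly in this ball as $\delta\to0$. The monotonicity lemma then bounds the area below by a positive constant. Hence for small $\delta$ no solution has $x(0)=q_\delta$. By compactness this persists under small perturbations, so $t_1=0$.
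\end{proof}

\subsection{Centers of mass}
Define the \emph{center of mass} of a solution by
\[ \cm(u)=\int_0^1x(\theta)\,d\theta\in\T, \]
using any lift of $x$ to $\Gamma_\R$. It extends continuously to Gromov limits: a bubble of class $\beta'$ at $e(\theta)$ contributes $(1-\theta)\beta'$, which equals $-\theta\beta'$ in $\T$.

Let $\T_0\subset\T$ be the subtorus with $H_1(\T_0)=\langle\gamma_1,y\rangle=\langle\gamma_1,a\gamma_0\rangle$. Orient it by $\gamma_1\cdot a\gamma_0=1$, so that
\begin{equation}\label{eq:pairing}
\beta_i\cdot a\gamma_0=1-2i.
\end{equation}
Bubbles with $l=0$ do not change $\cm$ modulo $\T_0$.

Let $P$ be a regular perturbation of $P_{\mathrm B}$ or $P_{\mathrm C}$, of weight $k$, and let $q\in\T$ be generic. Solutions along $P$ with $\cm\in q+\T_0$ form manifolds of dimension $3+2m$. In particular there are none with $m\le-2$. By Lemma \ref{lem:limits}, those in class $(k,-1,j,0)$ therefore do not bubble. They avoid both ends of $P$, since $E<k$. So they form a closed oriented $1$-manifold. Its image under $\cm-q$ defines a class
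\[ \Theta_j\in H_1(\T_0). \]
By Lemma \ref{lem:positive}, this vanishes for $j<0$ and for large $j$.

Call $P$ \emph{generic} if, in addition, the parametrized spaces of disks of class $\beta_i$ in boundary fibers are regular, with evaluation maps transverse to those of the solutions. These disks are simple, so this can be arranged by an arbitrarily small change of $P$.

\begin{proposition}\label{prop:identity}
For generic $P$ and every $I\ge0$,
\[ \sum_{i+j=I}\pm\,n_i\,(\Theta_j\cdot\beta_i)=\begin{cases}\pm1,&I=0,\\0,&I>0.\end{cases} \]
\end{proposition}
\begin{proof}
Solutions along $P$ in class $(k,0,I,0)$ form an oriented $4$-manifold. We list its limits with $\cm=q$. There are none at $c=c_0$.

At the nodal end, $E=k$ forces a constant central disk $x_0$ with $k$ weight $1$ solutions attached. These have $E=1$ and $l=0$, so their classes are $(1,0,i_s,0)$ with $\sum i_s=I$. For fixed classes $\cm$ is a translate of $x_0$. For generic $q$ these configurations are regular, and their count is $\sum\pm t_{i_1}\cdots t_{i_k}$. By Lemma \ref{lem:weightone} this is the right hand side.

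Any other limit has bubbles. By Lemma \ref{lem:limits} its main component $u$ has $\cm(u)\in q+\T_0$, so it has $m=-1$. Hence there is a single bubble, of some class $\beta_i$, at a point $e(\theta)$. The space of such configurations maps properly, with degree $\pm n_i$, to the space of pairs $(u,\theta)$. On it the center of mass is $\cm(u)-\theta\beta_i$. The degree of this last map at $q$ is the intersection number of $\Theta_{I-i}$ with the closed curve $\theta\mapsto\theta\beta_i$ in $\T_0$.

By compactness and gluing, over a small neighborhood of $q$ the compactified space is an oriented topological manifold whose boundary consists of these strata. The map $\cm$ is continuous and proper on it. So its degree on the boundary is zero.
\end{proof}

\section{Legendrian non-squeezing}\label{sec:nonsqueeze}
The conditions $(\mathrm B_c)$ and $(\mathrm C_c)$ carry different symmetries of order $a$. Each gives a congruence.

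\subsection{Symmetry of the target}
\begin{lemma}\label{lem:B}
There is a generic perturbation of $P_{\mathrm B}$ such that $\Theta_j\cdot a\gamma_0\equiv0\pmod a$ for all $j$.
\end{lemma}
\begin{proof}
The conditions on $P_{\mathrm B}$ commute with $G$, and $J_1$ is invariant. Near $\partial\D$ a solution has $u_0\neq0$, so its graph is disjoint there from its translates under $G$. Hence there is a regular $G$-invariant perturbation.

The group $G$ then acts freely on the $1$-manifold defining $\Theta_j$, preserving its orientation, and $g$ translates $\cm$ by $\gamma_0$. So the map from this manifold to the circle $\T_0/\R\gamma_0$ is $G$-invariant. Its degree, which is $\pm\Theta_j\cdot a\gamma_0$, is thus divisible by $a$.

Now make the perturbation generic by a further small change, which need not be invariant. By compactness and regularity this does not alter the finitely many classes $\Theta_j$.
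\end{proof}

\subsection{Symmetry of the domain}
\begin{lemma}\label{lem:C}
For $P_{\mathrm C}$ we have $\Theta_0\cdot\gamma_1\equiv\pm n_1\pmod a$.
\end{lemma}
\begin{proof}
We work in the class $\beta=(a,-1,0,0)$. As an element of $\Gamma$ it is $a\gamma_0-\gamma_1=\beta_1$. It has $E=A-1$, so by Lemma \ref{lem:limits} there is no bubbling in regular families of dimension at most $3$.

Let $\mathcal X$ be the union of the arc of conditions $(\mathrm A_\chi)$ in $P_{\mathrm C}$ and the disk of conditions $(\mathrm C_c)$, $|c|\le c_0$. The arc is attached at the center of the disk. Let $\mathcal X_0$ consist of the nodal end and the circle $|c|=c_0$. There are no solutions in class $\beta$ near $\mathcal X_0$. Given a compact oriented surface mapping to $(\mathcal X,\mathcal X_0)\times\T$, perturb it generically, and count the solutions whose center of mass is the prescribed point of $\T$. This count is a bordism invariant. It therefore defines a homomorphism
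\[ \mathcal N:H_2\big((\mathcal X,\mathcal X_0)\times\T\big)\to\Z. \]

Let $S_1$ be the product of $P_{\mathrm C}$ with the circle $\sigma\mapsto q+\sigma\gamma_1$, $\sigma\in\R/\Z$. Let $S_2$ be the same annulus with $c$ replaced by $e(\sigma)c$. Let $S_3$ be the product of the disk with $\{q\}$. The K\"unneth formula gives $[S_2]=[S_1]\pm[S_3]$, and by definition $\mathcal N(S_1)=\pm\Theta_0\cdot\gamma_1$. It remains to show that $a$ divides $\mathcal N(S_2)$ and that $\mathcal N(S_3)=\pm n_1$.

Consider the rotation $u(z)\mapsto u(e(1/a)z)$. By \eqref{eq:sym} it preserves each of our conditions $(\mathrm A_\chi)$, and it takes solutions of $(\mathrm C_c)$ to solutions of $(\mathrm C_{e(-1/a)c})$. It replaces $x(\theta)$ by $x(\theta+1/a)-\gamma_0$, so it changes $\cm$ by $\beta/a-\gamma_0=-\gamma_1/a$. Thus it is a symmetry of the family $S_2$, covering the free action $\sigma\mapsto\sigma-1/a$. Since that action is free, we can perturb equivariantly. Solutions then come in orbits of size $a$ with equal signs, so $a$ divides $\mathcal N(S_2)$.

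For $S_3$, the substitution $v=(zu_0,zu_1+c,u_2)$ identifies pairs $(c,u)$ with parametrized disks $v$ on $\T$ of class $\beta_1$ such that $v_0(0)=0$. As a perturbation we may use a generic domain dependent structure $J_z$ for $v$, which is standard for $|z|\le\frac12$ and near $\{w_0=0\}$. Deform it generically to a constant $J$, keeping it standard near $\{w_0=0\}$ and close to $J_1$ over $\partial\D$.

No bubbling occurs during this deformation. Indeed, the total energy of $v$ is $A$, and the main component has $m\ge-2$. So all components have $l=0$, as in Lemma \ref{lem:limits}. A bubble would then take all the energy and leave a constant main component, which cannot satisfy $v_0(0)=0$.

A $J$-holomorphic disk of class $\beta_1$ meets $\{w_0=0\}$ once, transversally. So the parametrized disks with $v_0(0)=0$ are the same as the disks with one boundary marked point. On this space $\cm$ is homotopic to evaluation. Hence $\mathcal N(S_3)=\pm n_1$.
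\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:nonsqueeze}]
The case $A=1$ is contained in \cite[Theorem 1.1]{Ki}. For $A\ge2$ we continue under the assumption of Section \ref{sec:torus}. Let $p$ be a prime factor of $a=2A-1$.

Proposition \ref{prop:identity} for $P_{\mathrm C}$ with $I=0$ gives $n_0(\Theta_0\cdot\gamma_1)=\pm1$. By Lemma \ref{lem:C},
\begin{equation}\label{eq:n1}
n_1\equiv\pm1\pmod p.
\end{equation}

Now take $P_{\mathrm B}$, perturbed as in Lemma \ref{lem:B}. Modulo $pH_1(\T_0)$, each $\Theta_j$ is a multiple $s_j$ of the basis vector $a\gamma_0$. By \eqref{eq:pairing}, Proposition \ref{prop:identity} becomes
\[ \sum_{i+j=I}\pm(1-2i)\,n_i\,s_j\equiv\begin{cases}\pm1,&I=0,\\0,&I>0\end{cases}\pmod p. \]
The case $I=0$ shows that $s_0\not\equiv0$. Let $j_*\ge0$ be the largest index with $s_{j_*}\not\equiv0$. Let $i_*$ be the largest index with $(1-2i_*)n_{i_*}\not\equiv0$. By \eqref{eq:n1} we have $i_*\ge1$. For $I=i_*+j_*>0$ the sum has exactly one non-zero term modulo $p$, which is a contradiction.
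\end{proof}

Theorem \ref{thm:main} follows from Theorems \ref{thm:squeeze} and \ref{thm:nonsqueeze}.

\begin{remark}
Theorem \ref{thm:nonsqueeze} recovers the Hind--Opshtein obstruction in the range of Theorem \ref{thm:main}. Suppose a Hamiltonian image of $T(A,B)$ lay in $P(2A,B-3A-1)$. By compactness, scaling areas by a large integer $k$ would put $T(kA,kB)$ in $P(2kA-1,kB-3kA-1)$, and its lift would violate the theorem. Thus the symplectic threshold $2A$ is the large scale limit of the Legendrian thresholds $(2kA-1)/k$.
\end{remark}

\end{document}
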